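# A short proof of the Glimm–Effros, Lusin–Novikov and Feldman–Moore theorems over quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rancourt and Miller determined the obstructions to the Glimm–Effros, Lusin–Novikov and Feldman–Moore theorems on quotients of Polish spaces by strongly idealistic Borel equivalence relations. We derive their three theorems in full from one application of the ordinary $\mathbb G_0$ dichotomy and an elementary Baire category argument on Cantor space.

## 1. Introduction

### The theorem

A *Borel quotient* is a set $X=\tilde X/D$, where $D$ is a Borel equivalence relation on a Polish space $\tilde X$. A subset of a finite product of Borel quotients is *Borel* ("weakly Borel" in [dRM]) if its lift to the product of the Polish spaces is Borel. A partial function is *strongly Borel* if its graph is Borel.

We call $X$ *strongly idealistic* if there is a $D$-invariant assignment $x\mapsto\mathcal I_x$ of $\sigma$-ideals on $\tilde X$ such that:

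- $[x]_D\notin\mathcal I_x$ for all $x\in\tilde X$;
- $\{(x,z):S_{(x,z)}\in\mathcal I_x\}$ is Borel whenever $Z$ is Polish and $S\subseteq(\tilde X\times Z)\times\tilde X$ is Borel.

A *word* is a finite binary sequence. Juxtaposition denotes concatenation, $\|s\|$ is the number of ones in $s$, and $N_s$ is the cylinder of $s$. A *pair of words* always consists of words of equal length.

The relation $\mathbb E_0$ on $2^{\mathbb N}$ consists of all $(sx,tx)$, where $(s,t)$ is a pair of words and $x\in2^{\mathbb N}$. Its subrelation $\mathbb F_p$ is obtained by requiring $\|s\|\equiv\|t\|\pmod p$. Let $\Delta$ be equality on $2^{\mathbb N}$, and put
$$\mathcal F=\{\Delta\}\cup\{\mathbb F_p:p\text{ prime}\}.$$

**Theorem 1** (de Rancourt–Miller [dRM, Theorems 1, 2 and 5]).

**A (Glimm–Effros).** *Let $E$ be a Borel equivalence relation with countable classes on a strongly idealistic Borel quotient $X$. Exactly one of the following holds.*

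1. *$X$ is a countable union of Borel transversals of $E$.*
2. *For some $\mathbb F\in\mathcal F$, there is a strongly Borel embedding $\theta$ of $\mathbb E_0/\mathbb F$ into $E$.*

**B (Lusin–Novikov).** *Let $X$ and $Y$ be Borel quotients, with $Y$ strongly idealistic. Let $R\subseteq X\times Y$ be Borel with countable vertical sections. Exactly one of the following holds.*

1. *$\operatorname{proj}_X(R)$ is Borel, and $R$ is the union of the graphs of strongly Borel functions $f_n:\operatorname{proj}_X(R)\to Y$, $n\in\mathbb N$.*
2. *For some $\mathbb F\in\mathcal F$, there are strongly Borel injections $\phi:2^{\mathbb N}/\mathbb E_0\to X$ and $\psi:2^{\mathbb N}/\mathbb F\to Y$ with $(\phi[c]_{\mathbb E_0},\psi[c]_{\mathbb F})\in R$ for all $c\in2^{\mathbb N}$.*

**C (Feldman–Moore).** *Let $X$ and $E$ be as in A. Exactly one of the following holds.*

1. *$E$ is the orbit equivalence relation of a countable group $\Gamma$ of strongly Borel automorphisms of $X$.*
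2. *For some $\mathbb F\in\mathcal F$, there is a strongly Borel embedding $\theta$ of $(\mathbb E_0\times I(2))/(\mathbb E_0\sqcup\mathbb F)$ into $E$.*

Condition B(2) spells out that $\phi\times\psi$ is an injective strongly Borel rectangular homomorphism from $\mathbb E_0/(\mathbb E_0\times\mathbb F)$ to $R$. The relation in C(2) lives on the disjoint union of $2^{\mathbb N}/\mathbb E_0$ and $2^{\mathbb N}/\mathbb F$. It relates two points when their representatives are $\mathbb E_0$-equivalent.

### Previous work

Pinciroli [P] studied quotients by countable Borel equivalence relations. He showed that the classical theorems can fail there, and that the Lusin–Novikov conclusion for $E$ implies the Feldman–Moore conclusion.

The proof of Theorem 1 in [dRM] rests on two separate dichotomies.

- The first (their Theorem 4.6) either finds the obstruction $\Delta$ or reduces to bounded finite index. Simplifying work of Clemens, Conley and Miller [CCM], it reruns the transfinite proof of the $\mathbb G_0$ dichotomy with larger configurations. It needs a Borel puncturing theorem for analytic intersecting families (their Proposition 4.1), proved by a nested induction.
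- The second (their Theorem 3.6) treats index at most $k$. It uses induction on $k$ and applies the $\mathbb G_0$ dichotomy to a family of digraphs on $k$-tuples.

Kechris and Wolman [KW] gave another proof of B for Polish $Y$, using Miller's $(\mathbb G_0,\mathbb H_0)$ dichotomy. The relations $\mathbb F_p$ do not arise in that case. I know of no proof of the full theorem simpler than that of [dRM].

### What is new

We apply the $\mathbb G_0$ dichotomy once, as a black box, and only afterwards decide which obstruction is present. The new step is the following proposition and its direct proof.

**Proposition 2.** *Let $F$ be a Borel equivalence relation on $2^{\mathbb N}$ disjoint from $\mathbb G_0$, and let $M\subseteq2^{\mathbb N}\times2^{\mathbb N}$ be meager. There are $\mathbb F\in\mathcal F$ and a continuous $\pi:2^{\mathbb N}\to2^{\mathbb N}$ such that:*

(i) *if $c\mathrel{\mathbb E_0}d$, then $\pi(c)\mathrel{\mathbb E_0}\pi(d)$, and $\pi(c)\mathrel F\pi(d)\iff c\mathrel{\mathbb F}d$;*

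(ii) *if $(c,d)\notin\mathbb E_0$, then $(\pi(c),\pi(d))\notin M$.*

On Cantor space we may discard meager sets, and quantifiers over $\mathbb E_0$-classes are countable. This removes the additional transfinite construction, the Borel puncturing theorem, the induction on the index and the digraphs on tuples. The two intermediate dichotomies of [dRM] are neither used nor reproved.

Several ingredients are borrowed. Intersecting families appear in this context in [CCM, dRM]. Lemma 3 is the familiar branching argument of Erdős and Lovász [EL]. The group in Lemma 4 is a category version of Schmidt's group of essential values of a cocycle [S]. Sections 3 and 4 consist of routine reductions, several of which follow [dRM] and [P], and we prove them in full.

### Tools

Fix words $g_n\in2^n$ such that every word is an initial segment of some $g_n$. The graph $\mathbb G_0$ joins $g_n0x$ and $g_n1x$ for all $n$ and $x$. Note that $\mathbb G_0\subseteq\mathbb E_0\setminus\mathbb F$ for every $\mathbb F\in\mathcal F$.

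**The $\mathbb G_0$ dichotomy** (Kechris–Solecki–Todorcevic [KST]). *Let $G$ be an analytic graph on a Polish space $X$. Either $X$ is a countable union of Borel $G$-independent sets, or there is a continuous homomorphism from $\mathbb G_0$ to $G$.*

We use two standard facts about this graph.

**(G1)** *A $\mathbb G_0$-independent set with the Baire property is meager.* Otherwise it is comeager in some $N_{g_n}$, so it contains both $g_n0x$ and $g_n1x$ for some $x$.

**(G2)** *$\mathbb G_0$ generates $\mathbb E_0$.* By induction on $n$, the points $sx$ with $s\in2^n$ are connected to each other. The inductive step uses the edge from $g_n0x$ to $g_n1x$.

Everything else we use is textbook material [K]:

- the Kuratowski–Ulam theorem and the Baire property of analytic sets;
- Lusin's theorem that disjoint analytic sets are separated by a Borel set;
- the Lusin–Souslin theorem that injective Borel images of Borel sets are Borel;
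- the fact that every Borel set is a continuous injective image of a closed subset of $\mathbb N^{\mathbb N}$, and so has a Polish topology with the same Borel sets.

## 2. Proof of Proposition 2

"For generic $x$" means "for comeagerly many $x\in2^{\mathbb N}$". For a pair of words $(s,t)$, write
$$s\sim t\ \text{ if }(sx,tx)\in F\text{ for generic }x,\qquad s\perp t\ \text{ if }(sx,tx)\notin F\text{ for generic }x.$$
Then $\sim$ is an equivalence relation, and $\perp$ is symmetric, $\sim$-invariant and disjoint from $\sim$. Both relations persist when the same word is appended to $s$ and $t$.

A *hitting set* of a family of sets is a set that meets every member of the family.

**Lemma 3.** *If a family $\mathcal A$ of finite sets has a finite hitting set, then it has only finitely many hitting sets of least size.*

*Proof.* We use induction on the least size $r$, the case $r=0$ being trivial. For $r>0$, fix $A\in\mathcal A$. Every hitting set $T$ of size $r$ contains one of the finitely many $a\in A$. Then $T\setminus\{a\}$ is a hitting set of least size for $\{B\in\mathcal A:a\notin B\}$, and the induction hypothesis applies. ∎

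**Lemma 4.** *At least one of the following holds.*

(a) *For every $n$, every pair of words extends to a pair $(u,v)$ such that $su\perp tv$ for all $s,t\in2^n$.*

(b) *There are a prime $p$ and pairwise $\perp$ words $t_i$, $i\in\mathbb Z/p$, such that every pair of words extends to a pair $(u,v)$ with $t_{i+1}u\sim t_iv$ for all $i$.*

*Proof.* Suppose that (a) fails for some $n$ and some pair of words. After adding the length of those words to $n$, no pair $(u,v)$ at all satisfies $su\perp tv$ for all $s,t\in2^n$.

*Step 1: an invariant finite set of $F$-classes.* Put
$$A(x)=\{[sx]_F:s\in2^n\},\qquad\mathcal A(x)=\{A(y):y\mathrel{\mathbb E_0}x\}.$$
For each pair $(u,v)$, the Borel set $\{z:A(uz)\cap A(vz)=\emptyset\}$ is meager. Otherwise it is comeager in some $N_r$, and $(ur,vr)$ contradicts the choice of $n$. Any three $\mathbb E_0$-equivalent points have the form $wz,uz,vz$ with words of equal length, and there are only countably many words. Hence, for generic $x$, the family $\mathcal A(x)$ is *intersecting*: any two of its members meet.

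For such $x$, the set $A(x)$ is a finite hitting set of $\mathcal A(x)$. Let $K(x)$ be the union of all hitting sets of $\mathcal A(x)$ of least size. By Lemma 3, it is a nonempty finite subset of $\bigcup\mathcal A(x)$. It depends only on $[x]_{\mathbb E_0}$.

Writing $x=wz$ with $w$ long enough, we find words $t_1,\dots,t_k$ of length $n+|w|$ such that
$$\mathcal A(wz)\text{ is intersecting, and }[t_1z]_F,\dots,[t_kz]_F\text{ lists }K(wz)\text{ without repetition.}\tag{1}$$
For fixed $w,t_1,\dots,t_k$, condition (1) is Borel in $z$. Indeed, every class in $\bigcup\mathcal A(wz)$ is represented by a point obtained from $t_1z$ by flipping finitely many digits. So (1) is built by countable quantifiers from conditions saying that two specified such points are $F$-related.

By the Baire category theorem, some choice of $w,t_1,\dots,t_k$ satisfies (1) on a set that is comeager in some $N_r$. After appending $r$ to all these words, (1) holds for generic $z$. Thus the $t_i$ are pairwise $\perp$. Since $K$ is $\mathbb E_0$-invariant, every pair $(u,v)$ satisfies
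$$\{[t_iuz]_F:1\le i\le k\}=\{[t_ivz]_F:1\le i\le k\}\quad\text{for generic }z.\tag{2}$$

*Step 2: a group of permutations.* For $\sigma\in S_k$, write $u\xrightarrow{\sigma}v$ if $t_{\sigma(i)}u\sim t_iv$ for all $i$. Arrows persist when a common word is appended, and $u\xrightarrow{\sigma}v\xrightarrow{\tau}v'$ implies $u\xrightarrow{\sigma\tau}v'$. In (2), a single permutation matches the two lists on a nonmeager Borel set of $z$. Therefore
$$\text{for every pair }(u,v)\text{ there are }r\text{ and }\sigma\text{ with }ur\xrightarrow{\sigma}vr.\tag{3}$$

Let $H(r)$ be the set of $\sigma$ such that $ru\xrightarrow{\sigma}rv$ for some pair $(u,v)$. This set can only shrink as $r$ is extended. Choose a word for which it is smallest, and append that word to every $t_i$. This preserves (2) and (3), and now $H(r)$ is the same set $H$ for all $r$.

The set $H$ is a group. It is finite and contains the identity, so it suffices to check products. Given $\sigma,\tau\in H$, choose $u\xrightarrow{\sigma}v$. As $\tau\in H(v)$, there is a pair $(u',v')$ with
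$$uu'\xrightarrow{\sigma}vu'\xrightarrow{\tau}vv',$$
so $\sigma\tau\in H$.

The group $H$ is nontrivial. Choose $q$ such that $t_1q$ is one of the words $g_m$. Then $t_1q0\perp t_1q1$, because $F$ is disjoint from $\mathbb G_0$. So (3), applied to $(q0,q1)$, gives an element of $H$ that moves $1$.

Fix $\sigma\in H$ of prime order $p$. By (3), any given pair extends to a pair $(a,b)$ with $a\xrightarrow{\tau}b$ for some $\tau\in H$. As $\tau^{-1}\sigma\in H(b)$, there is a pair $(u,v)$ with
$$au\xrightarrow{\tau}bu\xrightarrow{\tau^{-1}\sigma}bv,$$
so $au\xrightarrow{\sigma}bv$. Keep only the words $t_i$ along one $p$-cycle of $\sigma$, and index them by $\mathbb Z/p$ so that $\sigma(i)=i+1$. This gives (b). ∎

*Proof of Proposition 2.* Call a point *bad* if it has the form $sx$ where, for some $t$, either $s\sim t$ and $(sx,tx)\notin F$, or $s\perp t$ and $(sx,tx)\in F$. The bad points form a meager set. Enlarging $M$, we may assume that it contains every $(x,y)$ with $x$ bad. Fix decreasing symmetric dense open sets $U_n\subseteq2^{\mathbb N}\times2^{\mathbb N}$ whose intersection misses $M$.

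If Lemma 4(a) holds, let $\mathbb F=\Delta$ and let $w$ be the empty word. Otherwise use (b), and let $\mathbb F=\mathbb F_p$ and $w=t_0$. We shall choose pairs of nonempty words $(u_n^0,u_n^1)$ and put
$$h(c)=u_0^{c(0)}u_1^{c(1)}u_2^{c(2)}\cdots$$
for finite or infinite binary sequences $c$. The required continuous map will be $\pi(c)=wh(c)$.

At stage $n$, let $\ell=|wh(0^n)|$. The set
$$\{(x,y):(sx,ty)\in U_n\text{ for all }s,t\in2^\ell\}$$
is dense and open, so it contains $N_a\times N_b$ for some pair $(a,b)$ of nonempty words. Use Lemma 4 to extend $(a,b)$ to a pair $(u_n^0,u_n^1)$ such that:

- in case (a), $su_n^0\perp tu_n^1$ for all $s,t\in2^\ell$;
- in case (b), $t_{i+1}h(0^n)u_n^0\sim t_ih(0^n)u_n^1$ for all $i$.

In case (b) the lemma is applied to the pair $(h(0^n)a,h(0^n)b)$.

If $c(n)\ne d(n)$, then $(\pi(c),\pi(d))\in U_n$. This proves (ii). Every $c$ is $\mathbb E_0$-inequivalent to some $d$, so it also shows that no $\pi(c)$ is bad. To prove (i), it therefore suffices to show that, for $s,t\in2^n$,
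$$wh(s)\sim wh(t)\ \text{ if }s0^\infty\mathrel{\mathbb F}t0^\infty,\qquad wh(s)\perp wh(t)\ \text{ otherwise.}$$

In case (a), this is trivial for $s=t$. For $s\ne t$, it follows from the choice of blocks at the last coordinate where $s$ and $t$ differ.

In case (b), the $t_i$ are pairwise $\perp$, so it suffices to show that $t_0h(s)\sim t_{\|s\|}h(0^n)$. This follows by induction on $n$, since for $e\in\{0,1\}$,
$$t_0h(s)u_n^e\ \sim\ t_{\|s\|}h(0^n)u_n^e\ \sim\ t_{\|s\|+e}h(0^{n+1}).\qquad∎$$

## 3. One dichotomy on Polish spaces

We do not assume $F\subseteq E$ in the next theorem, so that it applies directly to both A and B.

**Theorem 5.** *Let $E$ and $F$ be Borel equivalence relations on a Polish space $X$, and suppose that each $E$-class meets only countably many $F$-classes. At least one of the following holds.*

1. *$X$ is a countable union of $(E\cap F)$-invariant Borel sets $B$ with $E{\restriction}B\subseteq F$.*
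2. *There are $\mathbb F\in\mathcal F$ and a continuous $\rho:2^{\mathbb N}\to X$ such that, for all $c,d$,*
$$c\mathrel{\mathbb E_0}d\iff\rho(c)\mathrel E\rho(d),\qquad c\mathrel{\mathbb F}d\iff\rho(c)\mathrel F\rho(d).$$

*Proof.* Apply the $\mathbb G_0$ dichotomy to $G=E\setminus F$.

Suppose first that countably many Borel independent sets cover $X$. For (1), it suffices to enlarge each of them to an $(E\cap F)$-invariant Borel independent set.

Write $G(A)$ for the set of neighbors of points of $A$. If $A$ is analytic and independent, separation gives a Borel set $B'\supseteq A$ missing $G(A)$, and then a Borel set $B''\supseteq A$ missing $G(B')$. So $A$ lies in the Borel independent set $B'\cap B''$. Also, the $(E\cap F)$-saturation of a Borel independent set is analytic and independent. Alternate these two enlargements $\omega$ times. The increasing union is Borel, invariant and independent.

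Suppose now that $\varphi$ is a continuous homomorphism from $\mathbb G_0$ to $G$. Let $E'$ and $F'$ be the pullbacks of $E$ and $F$ under $\varphi$. Then $\mathbb E_0\subseteq E'$ by (G2), and $F'$ is disjoint from $\mathbb G_0$. Every $F'$-class is meager by (G1). Every $E'$-class meets only countably many $F'$-classes, so it is meager too. By Kuratowski–Ulam, $M=E'\cup F'$ is meager. Apply Proposition 2 to $F'$ and $M$. Then $\rho=\varphi\circ\pi$ satisfies (2). ∎

## 4. Proof of Theorem 1

Strong idealism is used only through the following lemma. Its proof is the usual argument for uniformizing sets with large sections (compare [K, 18.6] and [dRM, Proposition 2.8]).

**Lemma 6.** *Let $f:X\rightharpoonup Y$ be a strongly Borel partial function between Borel quotients, with $Y$ strongly idealistic. Then $\operatorname{dom}f$ is Borel, and $g\circ f$ is strongly Borel for every strongly Borel partial function $g$ on $Y$.*

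*Proof.* Let $P\subseteq\tilde X\times\tilde Y$ be the lifted graph of $f$. Fix a closed set $C\subseteq\mathbb N^{\mathbb N}$ and a continuous bijection $e:C\to P$. For $s\in\mathbb N^{<\mathbb N}$, the set $P^s=e(C\cap N_s)$ is Borel.

Given $(x,y)\in P$, call $s$ *large* if $(P^s)_x\notin\mathcal I_y$. This condition is Borel in $(x,y)$ and does not depend on the choice of $y\in P_x$. The empty sequence is large, and every large sequence has a large one-step extension. Always taking the least such extension defines a Borel map $b:P\to\mathbb N^{\mathbb N}$ that depends only on $x$.

If $s$ is large, then $(P^s)_x$ is nonempty. So $b(x,y)$ is a limit of points of $C$ whose images under $e$ have first coordinate $x$. Hence $e(b(x,y))$ is a point of $P$ with first coordinate $x$. The Borel set
$$\{(x,y)\in P:e(b(x,y))=(x,y)\}$$
therefore has exactly one point above each $x\in\operatorname{proj}(P)$. By Lusin–Souslin, $\operatorname{proj}(P)$ is Borel, and this set is the graph of a Borel function $\tilde f$. Finally, the lifted graph of $g\circ f$ is the preimage of the lifted graph of $g$ under $(x,z)\mapsto(\tilde f(x),z)$. ∎

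### The alternatives are exclusive

Suppose that (1) and (2) both hold. Consider the following countable family of subsets of $2^{\mathbb N}$:

- in A, the sets $\{c:\theta[c]_{\mathbb F}\in T_n\}$, where the $T_n$ are the given transversals;
- in B, the sets $\{c:f_n(\phi[c]_{\mathbb E_0})=\psi[c]_{\mathbb F}\}$;
- in C, the sets $\{c:\gamma(\theta[c]_{\mathbb E_0})=\theta[c]_{\mathbb F}\}$, for $\gamma\in\Gamma$.

These sets are analytic and cover $2^{\mathbb N}$. Within each of them, $\mathbb E_0$-equivalent points are $\mathbb F$-equivalent, by injectivity of $\theta$ or $\psi$. So each is $\mathbb G_0$-independent, and hence meager by (G1). This contradicts the Baire category theorem.

It remains to show that one of the alternatives holds in each part.

### Part A

Write $X=\tilde X/D$, and apply Theorem 5 to the lift of $E$ and to $D$. In the second case, $\rho$ induces the embedding required by A(2).

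In the first case, $X$ is covered by Borel sets $B_n$ that meet each $E$-class at most once. The set $E\cap(X\times B_n)$ is the graph of a partial function whose domain is the saturation $[B_n]_E$. So $[B_n]_E$ is Borel by Lemma 6. Hence
$$T=\bigcup_n\Big(B_n\setminus\bigcup_{m<n}[B_m]_E\Big)$$
is a Borel transversal. The Borel transversals $B_n\cup(T\setminus[B_n]_E)$ cover $X$.

### Part B

Give the lift $\tilde R$ of $R$ a Polish topology with the same Borel sets. Let two of its points be $E$-related if their first coordinates represent the same point of $X$. Let them be $F$-related if their second coordinates represent the same point of $Y$. Theorem 5 applies because $R$ has countable sections.

In the second case, the two coordinates of $\rho$ induce the injections $\phi$ and $\psi$ required by B(2).

In the first case, $R$ is the union of the graphs of strongly Borel partial functions $f_n$. Their domains are Borel by Lemma 6, so $\operatorname{proj}_X(R)$ is Borel. Extend each $f_n$ to this set by giving it, wherever it is undefined, the value $f_m(x)$ for the least $m$ with $x\in\operatorname{dom}f_m$. This gives B(1).

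### Part C

Apply B to $R=\{(x,y)\in E:x\ne y\}$.

*Suppose that B(1) holds.* Since $R$ is symmetric, it is the union of the sets $\operatorname{graph}(f_m)\cap\operatorname{graph}(f_n)^{-1}$. Each of these is the graph of a strongly Borel partial injection $g$. It suffices to cover each such graph by countably many graphs of strongly Borel bijections that are contained in $E$. By Lemma 6, all these bijections then generate a group as in C(1).

By Lemma 6, the sets $D_j=\operatorname{dom}(g^j)$, $j\in\mathbb Z$, are Borel. The map $g$ permutes $\bigcap_jD_j$, and we extend this permutation by the identity. The rest of $\operatorname{dom}g$ is covered by the sets
$$D_j\setminus D_{j+1}\quad(j\ge1),\qquad(D_1\cap D_{-j})\setminus D_{-j-1}\quad(j\ge0).$$
Each such set $S$ is disjoint from $g(S)$, and $g(S)=\operatorname{dom}\big((g{\restriction}S)^{-1}\big)$ is Borel. So $g{\restriction}S$ and its inverse, extended by the identity, form a strongly Borel involution. These bijections cover the graph of $g$.

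*Suppose that B(2) holds,* with witnesses $\mathbb F,\phi,\psi$. The relation
$$M=\{(c,d):\phi[c]_{\mathbb E_0}\mathrel E\phi[d]_{\mathbb E_0}\}$$
is analytic with countable sections, so it is meager. Apply Proposition 2 to $\mathbb F$ and $M$, obtaining $\mathbb F'\in\mathcal F$ and $\pi$. By (i), the formulas
$$\theta[c]_{\mathbb E_0}=\phi[\pi(c)]_{\mathbb E_0},\qquad\theta[c]_{\mathbb F'}=\psi[\pi(c)]_{\mathbb F}$$
define a strongly Borel map on the disjoint union of $2^{\mathbb N}/\mathbb E_0$ and $2^{\mathbb N}/\mathbb F'$.

If $c\mathrel{\mathbb E_0}d$, then $(\theta[c]_{\mathbb E_0},\theta[d]_{\mathbb F'})\in R$, so these two points are distinct and $E$-equivalent. In this case (i) also shows that $\theta[c]_{\mathbb F'}=\theta[d]_{\mathbb F'}$ only if $c\mathrel{\mathbb F'}d$. If $(c,d)\notin\mathbb E_0$, then (ii) shows that the values of $\theta$ at $c$ are $E$-inequivalent to its values at $d$. Thus $\theta$ is an embedding as in C(2). ∎

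## References

[CCM] J. D. Clemens, C. T. Conley and B. D. Miller, *The smooth ideal*, Proc. London Math. Soc. 112 (2016).

[dRM] N. de Rancourt and B. D. Miller, *The Feldman–Moore, Glimm–Effros, and Lusin–Novikov theorems over quotients*, arXiv:2105.05374.

[EL] P. Erdős and L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975, 609–627.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[KST] A. S. Kechris, S. Solecki and S. Todorcevic, *Borel chromatic numbers*, Adv. Math. 141 (1999), 1–44.

[KW] A. S. Kechris and M. Wolman, *Invariant uniformization*, arXiv:2405.15111.

[P] R. Pinciroli, *Countable Borel equivalence relations and quotient Borel spaces*, arXiv:math/0512626.

[S] K. Schmidt, *Cocycles on Ergodic Transformation Groups*, Macmillan Lectures in Mathematics 1, 1977.
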